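\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator{\dist}{dist}

\title[The Weil distribution without the Riemann hypothesis]
{On the space derived from the Weil distribution\\ without the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the Riemann hypothesis, Suzuki identified the completion of the test
functions for the Weil hermitian form with a de Branges space.
We prove an unconditional form of this theorem, in which the de Branges space
is a Kre\u{\i}n space whose negative index is the number, possibly infinite,
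of distinct zeros to the right of the critical line.
We also prove unconditionally that all of Suzuki's spaces $V(t)$ are nonzero,
which answers a question of his, and that evaluation at the critical zeros
gives a complete and minimal system for $V(0)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $A(z)=\xi(1/2-iz)$.
We write $\Gamma$ for the set of distinct zeros of $A$ and $m_\gamma$ for their
multiplicities, and put
\[
\Gamma_0:=\Gamma\cap\R,\qquad \Gamma_+:=\Gamma\cap\C_+,\qquad
\kappa:=\#\Gamma_+\in\{0,1,\dots,\infty\},
\]
where $\C_+$ is the upper half-plane. The Riemann hypothesis (RH) says that $\kappa=0$.
With $\widehat\psi(z)=(\mathsf F\psi)(z)=\int\psi(x)e^{izx}\,dx$ and
$F^\sharp(z)=\overline{F(\bar z)}$, the hermitian form of the Weil distribution is
\begin{equation}\label{weil}
\langle\psi_1,\psi_2\rangle_W=\sum_{\gamma\in\Gamma}m_\gamma\,
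\widehat{\psi_1}(\gamma)\,(\widehat{\psi_2})^\sharp(\gamma),
\qquad \psi_1,\psi_2\in C_c^\infty(\R).
\end{equation}
Its nonnegativity is equivalent to the RH \cite{We}. Put
\[
E(z):=\xi(1/2-iz)+\xi'(1/2-iz),\qquad \Theta:=E^\sharp/E.
\]
If the RH holds, then $\Theta$ is inner \cite{Lag}, and it defines the model space
$\K(\Theta)=H^2\ominus\Theta H^2$ and the de Branges space $\mathcal H(E)=E\K(\Theta)$.
Under the RH, Suzuki \cite[Theorems 1.1 and 5.6]{Su} proved that the completion
$\mathcal H_W$ of $C_c^\infty(\R)$ for \eqref{weil} is isomorphic to $\K(\Theta)$, with
$\|F\|^2=\pi\langle\mathsf F^{-1}F,\mathsf F^{-1}F\rangle_W$.
Here and below $\|\cdot\|$ is the norm of $L^2(\R)$. On test functions the isomorphism is
\begin{equation}\label{P}
(\mathsf P\psi)(z):=\frac{1+\Theta(z)}2\sum_{\gamma\in\Gamma}
\frac{im_\gamma\widehat\psi(\gamma)}{z-\gamma},
\end{equation}
which is the function $\widehat{\mathcal P_{D\psi}}$ of \cite[(3.8)]{Su}.
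The sequels \cite{Su2,Su3,Su4} construct de Branges spaces without the RH from test
functions on a bounded interval, but still assume the RH to identify the space
for the whole line.

We remove this assumption. Proposition \ref{fac} shows that $\Theta=S/B$, where $S$ and
$B$ are Blaschke products in $\C_+$ without common zeros.
Then $\K(S)\cap\K(B)=\{0\}$, and we define
\begin{equation}\label{krein}
\K(\Theta):=\Bigl\{F=\frac{u+v}{B}\Bigm| u\in\K(S),\ v\in\K(B)\Bigr\},
\qquad [F,F]:=\|u\|^2-\|v\|^2.
\end{equation}
This is a Kre\u{\i}n space, with the topology of the norm $(\|u\|^2+\|v\|^2)^{1/2}$.
We write $\Lim_{r\to\infty}f(r)=c$ if, for each $\epsilon>0$, the integral of $dr/r$ over
$\{1\le r\le X:|f(r)-c|>\epsilon\}$ is $o(\log X)$. This operation is linear and
extends the ordinary limit.

\begin{theorem}\label{T1}
The following hold unconditionally.
\begin{enumerate}
\item For all $F,G\in\K(\Theta)$,
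\begin{equation}\label{main}
[F,G]=\pi\Lim_{r\to\infty}\sum_{\gamma\in\Gamma,\ |\gamma|<r}
m_\gamma F(\gamma)G^\sharp(\gamma).
\end{equation}
If $\kappa<\infty$, the series converges absolutely.
\item The map $\mathsf P$ embeds $C_c^\infty(\R)$ as a dense subspace of $\K(\Theta)$, and
\[
[\mathsf P\psi_1,\mathsf P\psi_2]=\pi\langle\psi_1,\psi_2\rangle_W.
\]
\item The negative index $\dim\K(B)$ of $\K(\Theta)$ equals $\kappa$.
\item With the form carried over from $\K(\Theta)$, the space
$\mathcal H(E):=E\K(\Theta)$ consists of entire functions and has the reproducing kernel
\[
\frac{\overline{E(w)}E(z)-\overline{E^\sharp(w)}E^\sharp(z)}{2\pi i(\bar w-z)}.
\]
\end{enumerate}
\end{theorem}

Thus $\mathcal H(E)$ is always a completion of the test functions for the Weil form.
The case $\kappa=0$ is Suzuki's theorem. When $\kappa=\infty$, we claim neither that
this Kre\u{\i}n completion is the only one nor that \eqref{main} always converges
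in the ordinary sense.

By \cite[Theorem 1.4]{Su}, the RH is equivalent to the equality
$\pi\langle\psi,\psi\rangle_W=\|\mathsf P\psi\|^2$ for all $\psi$.
The deduction of the RH there uses the lower bound for the Weil form contained in
this equality. Theorem \ref{T1} shows that the upper bound is also enough.
It also identifies the unconditional space $\K_0$ of \cite[Section 3.3]{Su}.

\begin{corollary}\label{C}
The closure $\K_0$ of $\mathsf P(C_c^\infty(\R))$ in $L^2(\R)$ is $B^{-1}\K(SB)$.
The RH is equivalent to the inequality
\[
\pi\langle\psi,\psi\rangle_W\le\|\mathsf P\psi\|^2\qquad(\psi\in C_c^\infty(\R)).
\]
\end{corollary}

We next consider the part of the theory that remains positive definite.
Following \cite[Section 5]{Su}, define the isometric involution $\mathsf K$ of $L^2(\R)$
and the spaces $V(t)$ by
\[
\widehat{\mathsf K\psi}=\Theta\,(\widehat\psi)^\sharp,\qquad
V(t):=L^2(t,\infty)\cap\mathsf KL^2(t,\infty)\quad(t\ge0).
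\]
Suzuki asked for an unconditional proof or disproof of $V(0)\ne\{0\}$
\cite[Remark 5.2]{Su}, and expected that $V(t)\neq\{0\}$ for all $t$.
Under the RH, the corresponding chain of de Branges spaces was recently determined in
\cite{Su4}.

\begin{theorem}\label{T2}
The following hold unconditionally.
\begin{enumerate}
\item For each $t\ge0$ there is a smooth $\psi\in L^2(\R)$ with $\mathsf K\psi=\psi$
and $\min\operatorname{supp}\psi=t$. In particular, $V(t)\ominus V(t')$ has infinite
dimension whenever $0\le t<t'$.
\item $\mathsf FV(0)$ is a closed subspace of $\K(\Theta)$, and
$\langle\psi,\psi\rangle_W=2\|\psi\|^2$ for all $\psi\in V(0)$, where $\widehat\psi$ is
continued meromorphically and the series is summed as in \eqref{main}.
The orthogonal complement of $\mathsf FV(0)$ has positive and negative indices both equal
to $\kappa$.
\item Multiplication by one fixed meromorphic function maps every $\mathsf FV(t)$
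isometrically onto a de Branges Hilbert space.
\end{enumerate}
\end{theorem}

Under the RH, the space $V(0)$ has one degree of freedom for each point of $\Gamma$.
In general it has exactly one for each critical zero, in the following sense.

\begin{theorem}\label{T3}
Unconditionally, if $\psi\in V(0)$ and $\widehat\psi$ vanishes on $\Gamma_0$, then $\psi=0$.
For each $\gamma\in\Gamma_0$ there is $\psi_\gamma\in V(0)$ such that
$\widehat{\psi_\gamma}(\gamma)=1$ and $\widehat{\psi_\gamma}$ vanishes on
$\Gamma_0\setminus\{\gamma\}$.
\end{theorem}

For finite negative index, the factorization $S/B$ goes back to Kre\u{\i}n and
Langer \cite{KL}, and indefinite de Branges spaces to Kaltenb\"ack and Woracek \cite{KW}.
Bombieri \cite{Bo} related the negative eigenvalues of truncations of the Weil form to
the zeros off the line when these are finite in number; see also \cite{AF}.
The difficulty here is that there may be infinitely many such zeros, clustering at
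arbitrarily small scales. Lemmas \ref{matrix} and \ref{micro} deal with this.
The factorization in Section \ref{s5} is a variant of that of Levin and
Ostrovskii \cite{LO}. The study of a Toeplitz kernel, such as $\mathsf FV(0)$, through the
argument of its symbol and through separated sequences follows \cite{MP,MiP}.

Section \ref{s2} collects known facts. Section \ref{s3} factorizes $\Theta$, and
Section \ref{s4} proves Theorem \ref{T1} and Corollary \ref{C}.
Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{s5} and \ref{s6}.

\section{Review of necessary facts}\label{s2}

Throughout, $z=x+iy$ and $\ell(x)=\log(10+|x|)$.

\subsection{Functions in the half-plane}
We refer to \cite{dB,Ga}. If $I$ is a meromorphic inner function, then
$\K(I)=H^2\ominus IH^2$ consists of the $u\in H^2$ with $Iu^\sharp\in H^2$.
These functions are meromorphic in $\C$, with poles only at poles of $I$.
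At every other point $w$, the reproducing kernel is
$k^I_w(z)=(1-\overline{I(w)}I(z))/(2\pi i(\bar w-z))$.
A function in the Smirnov class with boundary values in $L^2(\R)$ belongs to $H^2$.

A holomorphic function $g$ with $\Re g>0$ in $\C_+$ is outer. The Schwarz--Pick lemma
and the Herglotz representation give
\begin{equation}\label{H}
\frac{|g(z)|}{|g(w)|}\le\frac{|z-\bar w|^2}{\Im z\,\Im w},\qquad
\frac1\pi\int_\R\frac{y\,\Re g(t)}{|z-t|^2}\,dt\le\Re g(z).
\end{equation}
For a bounded real function $\theta$, put
\begin{equation}\label{exp}
\mathsf G[\theta](z):=\exp\Bigl(\frac1\pi\int_\R
\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)\theta(t)\,dt\Bigr).
\end{equation}
Its argument is the Poisson integral of $\theta$, and its modulus at $i$ is $1$.
Every $g$ as above equals $|g(i)|\,\mathsf G[\arg g]$.

For complex $a_j,c_j$ and $\lambda>0$, Kolmogorov's weak type inequality gives
\begin{equation}\label{weak}
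\Bigl|\Bigl\{t\in\R:\Bigl|\sum_j\frac{c_j}{t-a_j}\Bigr|>\lambda\Bigr\}\Bigr|
\ll\frac1\lambda\sum_j|c_j|
\end{equation}
with an absolute constant. Nonreal $a_j$ are allowed, since $1/(t-a_j)$ is then a
boundary value of the Cauchy transform of a Poisson kernel.

\subsection{The logarithmic derivative}
The set $\Gamma$ lies in $|y|<1/2$ and is symmetric in both axes. Put
\[
q(z):=\frac{iA'(z)}{A(z)}=\frac{\xi'}{\xi}\Bigl(\frac12-iz\Bigr)=\lim_{N\to\infty}q_N(z),
\qquad q_N(z):=\sum_{|\gamma|<N}\frac{im_\gamma}{z-\gamma}.
\]
Then $q^\sharp=-q$, $q(-\bar z)=\overline{q(z)}$, $\Re q>0$ for $y\ge1/2$, and
\[
E=A(1+q),\qquad \Theta=\frac{1-q}{1+q}.
\]
By Stirling's formula and \cite[Theorems 9.2 and 9.6(A)]{Ti},
\begin{align}
q(z)&=\tfrac12\log|z|+O(1)&&(y\ge1),\label{q1}\\
q(z)&=\sum_{|\gamma-x_0|\le3}\frac{im_\gamma}{z-\gamma}+O(\ell(x_0))
&&(|x-x_0|\le1,\ |y|\le1),\label{q2}
\end{align}
and the multiplicities in the last sum add up to $O(\ell(x_0))$.

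\subsection{Distribution of the zeros}
Theorem C of Selberg \cite{Se1} (see also \cite[Section 1.1]{Mos}) implies the following.
For fixed $h>0$, the set of $t\in[T,T+T^{3/5}]$ such that $(t,t+h)$ meets $\Gamma_0$
has measure $(1+o(1))T^{3/5}$. Apart from a set of measure at most $2h$, it is covered by
intervals of length $3h$, one for each point of a maximal $h$-separated subset of
$\Gamma_0\cap[T,T+T^{3/5}-h]$. This proves the next lemma.

\begin{lemma}\label{sep}
Let $h>0$. For all large $T$, the interval $[T,T+T^{3/5}-h]$ contains at least
$T^{3/5}/(4h)$ points of $\Gamma_0$ with mutual distances at least $h$.
\end{lemma}

We measure the other zeros by the even measure $\nu$ and the function $\Pi$ given by
\[
\nu:=\sum_{\gamma\in\Gamma_+}(\Im\gamma)\,\delta_{\Re\gamma},\qquad
\Pi(z):=\int_\R\frac{2|y|}{|z-t|^2}\,d\nu(t).
\]
Selberg's bound $\nu([0,T])\ll T$ \cite{Se2} and the count following \eqref{q2} give
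\begin{equation}\label{Pi}
\Pi(iT)\ll1\quad(T\ge1),\qquad \Pi(x+i)\ll\ell(x).
\end{equation}
The following sharper bounds are needed only for Theorem \ref{T3}.

\begin{lemma}\label{nu}
We have $\nu([0,T])\le0.06\,T+O(1)$. For fixed $1/3<a<1$,
\[
2\pi\nu([T,T+T^a])\le(\vartheta(a)+o(1))T^a,\qquad
\vartheta(a):=\frac12\log\frac{3a+3}{3a-1}.
\]
\end{lemma}

\begin{proof}
Let $0<\tau<1/2$, $L=T^\tau$, and $M(s)=\sum_{n\le L}\mu(n)n^{-s}(1-\log n/\log L)$.
Let $\sigma=1/2+k/\log T$ with $k\in\{0,1\}$. For an interval $J\subset[T/2,2T]$,
let $\mathcal M_k(J)$ be the mean of $|\zeta(\sigma+it)M(1/2+it)|^2$ over $J$.
Littlewood's lemma for $\zeta(s)M(s-\sigma+1/2)$ \cite[Sections 9.9 and 9.16]{Ti}
and the concavity of the logarithm give
\begin{equation}\label{litt}
2\pi\sum_{\zeta(\rho)=0,\ \Im\rho\in J}(\Re\rho-\sigma)^+
\le\frac{|J|}2\log\mathcal M_k(J)+O(\log T).
\end{equation}
Levinson's mean value theorem, in the form \cite[Lemma 3]{Yo} with $P(x)=x$ and
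$\alpha=\beta=k/\log T$, states that
\begin{equation}\label{lev}
\mathcal M_k([T/2,T])\longrightarrow
1+\frac1\tau\int_0^1e^{-2kv}\,dv\int_0^1(1-k\tau v)^2\,dv.
\end{equation}
For $k=1$ and $\tau\to1/2$, the right side tends to $1+\frac7{12}(1-e^{-2})<e^{0.41}$.
Summing \eqref{litt} over dyadic intervals, we get
\[
2\pi\sum_{0<\Im\rho\le T}\Bigl(\Re\rho-\frac12-\frac1{\log\Im\rho}\Bigr)^+
\le(0.205+o(1))T.
\]
A proportion at least $2/3-o(1)$ of the zeros up to height $T$ lie on the critical line
\cite{AF,Lam}, so a proportion at most $1/6+o(1)$ lie to its right.
The sum of $2\pi/\log\Im\rho$ over the latter is therefore at most $(1/6+o(1))T$.
Since $0.205+1/6<2\pi\cdot0.06$, the first bound follows.

For the second, we use the formula of \cite{BCH} with Motohashi's error term \cite{Mot}
(see also \cite{St}): for $L\le T^{1/2-\epsilon}$,
\[
\int_0^T|(\zeta M)(\tfrac12+it)|^2\,dt
=\int_0^T(c_0\log t+c_1)\,dt+O(T^{1/3+\epsilon}L^{4/3}),
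\]
where $c_0,c_1$ depend only on $M$. Comparison with \eqref{lev} for $k=0$ and two values
of $\tau$ shows that $c_0\log L\to1$ and $c_1\to1$. Hence
$\mathcal M_0([T,T+T^a])\to1+1/\tau$ if $\tau<(3a-1)/4$.
Insert this in \eqref{litt} and let $\tau\to(3a-1)/4$.
\end{proof}

\section{Factorization of $\Theta$}\label{s3}

\subsection{A matrix for the zeros of $1+q_N$}
Fix $N$. Let $\gamma_j=x_j+iy_j$ $(1\le j\le n)$ be the points of $\Gamma_+$ with
$|\gamma_j|<N$, and put $X=\operatorname{diag}(x_j)$, $Y=\operatorname{diag}(y_j)$.
Let $p_N$ be the monic polynomial whose zeros are those of $1+q_N$ in $\C_+$,
with multiplicity. The next lemma is a matrix form of Jensen's theorem on the nonreal
critical points of a real polynomial. Its proof uses the familiar description of a
negative subspace as the graph of a contraction.

\begin{lemma}\label{matrix}
There is an $n\times n$ matrix $Q$ of operator norm at most $1$ such that
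$p_N(z)=\det(z-X-iYQ)$.
\end{lemma}

\begin{proof}
The function $1+q_N$ has positive real part on the real line, on small upper semicircles
about its real poles, and near infinity. By the argument principle, $\deg p_N=n$.

Let $\mathcal L$ be the space of quotients $\phi=P/p_N$ with $P$ a polynomial of degree
less than $n$. In $\overline{\C_+}$, the function $(1+q_N)\phi\phi^\sharp$ has only the
poles of $q_N$. Integrating it along the indented real line and taking real parts gives
\[
\|\phi\|^2=-2\pi\Re\sum_jm_{\gamma_j}\phi(\gamma_j)\overline{\phi(\bar\gamma_j)}
-\pi\sum_{\gamma\in\Gamma_0,\ |\gamma|<N}m_\gamma|\phi(\gamma)|^2.
\]
Define $a(\phi),b(\phi)\in\C^n$ by
\[
a_j=\sqrt{m_{\gamma_j}}\,(\phi(\gamma_j)-\phi(\bar\gamma_j)),\qquad
b_j=\sqrt{m_{\gamma_j}}\,(\phi(\gamma_j)+\phi(\bar\gamma_j)).
\]
The identity shows that $|b(\phi)|<|a(\phi)|$ for $\phi\ne0$.
So $a:\mathcal L\to\C^n$ is bijective, and $b=Qa$ for a contraction $Q$.
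The operator $\mathsf T\phi=z\phi-\lim_{z\to\infty}z\phi$ on $\mathcal L$ multiplies
numerators by $z$ modulo $p_N$, so its characteristic polynomial is $p_N$. Finally,
$a(\mathsf T\phi)=Xa(\phi)+iYb(\phi)=(X+iYQ)a(\phi)$.
\end{proof}

For $|y|\ge1$, the matrix $Z=i(z-X)^{-1}YQ$ has operator norm at most $1/2$. The square of
its Hilbert--Schmidt norm is at most $\sum_jy_j^2|z-x_j|^{-2}\le\Pi(z)/(4|y|)$.
Put $\delta_j=iy_jQ_{jj}$. From $\log\det(1-Z)=-\sum_{k\ge1}\operatorname{tr}(Z^k)/k$ we get
\begin{equation}\label{det}
\log\frac{p_N(z)}{\prod_j(z-x_j)}=-\sum_j\frac{\delta_j}{z-x_j}+\varepsilon_N(z),
\qquad|\delta_j|\le y_j,\quad|\varepsilon_N(z)|\le\frac{\Pi(z)}{4|y|},
\end{equation}
for the branch that vanishes at infinity.

\subsection{Two Blaschke products}

\begin{proposition}\label{fac}
The zeros of $1-q$ and of $1+q$ in $\C_+$ satisfy the Blaschke condition.
Their Blaschke products $S$ and $B$, with a suitable unimodular constant in $S$, satisfy
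$\Theta=S/B$, and
\begin{equation}\label{B}
|B(z)|\ge e^{-2\Pi(z)}\qquad(y\ge1).
\end{equation}
\end{proposition}

\begin{proof}
Both $B_N=p_N/p_N^\sharp$ and $S_N=B_N(1-q_N)/(1+q_N)$ are finite Blaschke products.
Applying \eqref{det} at $z$ and $\bar z$ gives $|B_N(z)|\ge e^{-2\Pi(z)}$ for $y\ge1$.
Along a subsequence, $B_N$ and $S_N$ converge in $\C_+$ to functions $B_*\not\equiv0$ and
$S_*=\Theta B_*$ bounded by $1$. Thus $\Theta$ is of bounded type.
As $B_*$ vanishes at the poles of $\Theta$, we have $|B|\ge|B_*|$, which gives \eqref{B}.
Since $\Theta$ is meromorphic in $\C$ and unimodular on $\R$, its Nevanlinna factorization
is $e^{icz}S/B$ with $c\in\R$. By \eqref{q1}, $\Theta(iy)\to-1$, so $c=0$.
\end{proof}

No point of $\Gamma$ is a zero or a pole of $S$ or $B$. Put
\[
\Omega:=\frac{1+q}B=\frac{1-q}S.
\]
In $\overline{\C_+}$, the poles of $\Omega$ are simple and lie in $\Gamma$.
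Let $C_r$ be the upper semicircle $|z|=r$.

\begin{lemma}\label{arcs}
For $0<\eta<1$ there is a set $\mathcal R_\eta\subset[2,\infty)$ such that
$|[X,2X]\setminus\mathcal R_\eta|\ll\eta X$ for $X\ge2$ and, for $r\in\mathcal R_\eta$ and
$z\in C_r$,
\[
\Omega(z)\ll_\eta\log r\quad(y\ge1),\qquad \Omega(z)\ll_\eta\log^2r\quad(y\le1).
\]
Moreover, $\Lim_{r\to\infty}\int_{C_r}|\Omega h|\,|dz|=0$ for every $h\in H^1$.
\end{lemma}

\begin{proof}
Let $w$ run over the zeros of $B$, so that $0<\Im w<1/2$.
The measure $\nu_B=\sum_w(\Im w)\delta_{\Re w}$ is even, and
\begin{equation}\label{logB}
-\log|B(z)|=\frac12\sum_w\log\Bigl(1+\frac{4y\Im w}{|z-w|^2}\Bigr).
\end{equation}
Taking $z=iT$ and using \eqref{Pi} and \eqref{B}, we find $\nu_B([-T,T])\ll T$ for $T\ge1$.
Let $\mathcal R_\eta$ consist of the $r\ge2$ such that
\[
\bigl|r-|\gamma|\bigr|\ge\frac\eta{\log r},\qquad
\bigl|r-|w|\bigr|\ge\eta\Im w,\qquad \nu_B([r-s,r+s])\le\frac s\eta
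\]
for all $\gamma\in\Gamma$, all $w$, and all $s>0$. Each condition removes measure
$O(\eta X)$ from $[X,2X]$; for the third this is the Hardy--Littlewood maximal inequality.

Let $r\in\mathcal R_\eta$ and $z\in C_r$. By symmetry we may take $x\ge0$, so that
$|x-r|\le y$. The second condition gives $|z-\Re w|\le(1+1/\eta)|z-w|$.
By \eqref{logB} and the third condition,
\[
-\log|B(z)|\ll_\eta\int\frac{y\,d\nu_B(t)}{(r-t)^2+y^2}\ll_\eta1.
\]
The bounds for $\Omega$ now follow from \eqref{q1}, \eqref{q2}, and the first condition.

Let $I(r)=\int_{C_r}|h|\,|dz|$, and let $I_0(r)$ be the part of this integral with $y\le1$.
Then $\int I_0(r)\,dr<\infty$. Also $\int I(r)\,dr/r<\infty$, because arc length on a ray
from $0$ is a Carleson measure, uniformly in the direction. By dominated convergence,
\[
\int_{\mathcal R_\eta\cap[2,X]}\int_{C_r}|\Omega h|\,|dz|\,\frac{dr}r
\ll_\eta\int_2^X\bigl(I(r)\log r+I_0(r)\log^2r\bigr)\frac{dr}r=o(\log X).
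\]
So the set where the inner integral exceeds a given $\epsilon>0$ has upper logarithmic
density $O(\eta)$. Let $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{T1} and its corollary}\label{s4}

Put $\epsilon_S=1$ and $\epsilon_B=-1$, so that $(q-\epsilon_I)/I=-\epsilon_I\Omega$ for
$I\in\{S,B\}$. Fix an unbounded set $\mathcal R=\mathcal R_\eta$.

\subsection{The sum over the zeros}
Let $u_j\in\K(I_j)$ with $I_1,I_2\in\{S,B\}$, and put
\[
H_+=(q-\epsilon_{I_2})u_1u_2^\sharp,\qquad H_-=(q+\epsilon_{I_1})u_1u_2^\sharp.
\]
Up to sign, $H_+=\Omega u_1(I_2u_2^\sharp)$ and $H_-^\sharp=\Omega u_2(I_1u_1^\sharp)$.
Both belong to $\Omega H^1$. The poles of $H_+$ in the closed upper half-plane, and those of
$H_-$ in the closed lower half-plane, lie in $\Gamma$ and have residues
$im_\gamma u_1(\gamma)u_2^\sharp(\gamma)$.

Suppose that $|z|=r$ avoids $\Gamma$. Cut the disc along $[-r,r]$, indented slightly below
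the points of $\Gamma_0$. Apply the residue theorem to $H_+$ in the upper part and to $H_-$
in the lower part, and add. The result is
\[
\pi\sum_{|\gamma|<r}m_\gamma u_1(\gamma)u_2^\sharp(\gamma)
=\frac{\epsilon_{I_1}+\epsilon_{I_2}}2\int_{-r}^ru_1\overline{u_2}\,dx
+O\Bigl(\int_{C_r}(|H_+|+|H_-^\sharp|)\,|dz|\Bigr).
\]
By Lemma \ref{arcs}, the $\Lim$ of the left side is $\langle u_1,u_2\rangle$ if
$I_1=I_2=S$, is $-\langle u_1,u_2\rangle$ if $I_1=I_2=B$, and is $0$ otherwise.
Since $BB^\sharp=1$, this proves \eqref{main}. If $\kappa<\infty$ and $F=G$, all but
finitely many terms are nonnegative, so the series converges absolutely.
The Cauchy--Schwarz inequality then covers $F\ne G$. This proves (1).

\subsection{Entire functions}
For $F$ as in \eqref{krein}, put $f=(1+q)F$. Then
\[
f=\Omega\,(u+v),\qquad f^\sharp=\Omega\,SB\,(u^\sharp+v^\sharp),
\]
and both belong to $\Omega H^2$. So $f$ has at most simple poles, all in $\Gamma$, and
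$EF=Af$ is entire. For $w$ outside a discrete set, the function
\[
K_w(z)=\frac{k^S_w(z)-k^B_w(z)}{\overline{B(w)}B(z)}
=\frac{1-\overline{\Theta(w)}\Theta(z)}{2\pi i(\bar w-z)}
\]
satisfies $[F,K_w]=F(w)$. Multiplying by $\overline{E(w)}E(z)$ gives the kernel in (4),
and Cauchy's formula extends the reproducing property to all $w$. This proves (4).

We also note that
\begin{equation}\label{uniq}
F\in\K(\Theta),\quad F|_\Gamma=0\quad\Longrightarrow\quad F=0.
\end{equation}
Indeed, $f$ is then entire. Functions in $H^2$ are $O(y^{-1/2})$, so Lemma \ref{arcs} gives
$\int_{|z|=r}|f|\,|dz|\ll r^{1/2}\log^2r$ for $r\in\mathcal R$.
Cauchy's formula shows that $f=0$.

\subsection{Test functions}
If $\lambda$ is nonreal and is not a pole of $I$, then
$d^I_\lambda(z)=(I(z)-I(\lambda))/(z-\lambda)$ belongs to $\K(I)$.
Using $(q+1)S+(q-1)B=0$, we find that
\[
G_\lambda(z):=\frac{(q(\lambda)+1)d^S_\lambda(z)+(q(\lambda)-1)d^B_\lambda(z)}{2B(z)}
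=\frac{q(\lambda)-q(z)}{(1+q(z))(z-\lambda)}.
\]
For $|\Im\lambda|=1$ we have $\|d^I_\lambda\|\le\sqrt\pi(1+|I(\lambda)|)$.
On the upper line $|I(\lambda)|\le1$, and on the lower line
$|(q(\lambda)+\epsilon_I)I(\lambda)|=|\Omega(\bar\lambda)|$.
By \eqref{q1}, \eqref{Pi}, and \eqref{B}, the norm of $G_\lambda$ in $\K(\Theta)$ is
therefore $O(|\lambda|^C)$ on both lines, for some $C$.

Let $\Psi$ be entire and decrease faster than any power in the strip $|\Im\lambda|\le1$,
whose positively oriented boundary we denote by $\partial$. Then the integral in
\begin{equation}\label{bochner}
\frac1{2\pi i}\int_\partial\Psi(\lambda)G_\lambda\,d\lambda
=\sum_{\gamma\in\Gamma}\Psi(\gamma)e_\gamma,\qquad
e_\gamma(z):=\frac{im_\gamma}{(1+q(z))(z-\gamma)},
\end{equation}
converges in $\K(\Theta)$. The equality holds pointwise, by the residue theorem with the
contour closed along $|\lambda|=r\in\mathcal R$.
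The function $e_\gamma$ equals $1$ at $\gamma$ and vanishes on the rest of $\Gamma$.

For $\Psi=\widehat\psi$ with $\psi\in C_c^\infty(\R)$, the right side is $\mathsf P\psi$.
Hence $\mathsf P\psi\in\K(\Theta)$ and $\mathsf P\psi=\widehat\psi$ on $\Gamma$,
and the equality in (2) follows from \eqref{main}. The map $\mathsf P$ is injective,
because a nonzero $\widehat\psi$ has $O(T)$ zeros in $[0,T]$, whereas
$\#(\Gamma_0\cap[0,T])/T\to\infty$ by Lemma \ref{sep}.

Next take $\Psi=A(z)/(z-\gamma)^{m_\gamma}$. It decreases exponentially in every horizontal
strip, so each derivative of $\mathsf F^{-1}\Psi$ is $O(e^{-2|x|})$.
Smooth cutoffs give $\psi_k\in C_c^\infty(\R)$ with
$\sup_\partial|\lambda|^{C+2}|\widehat{\psi_k}-\Psi|\to0$.
By \eqref{bochner}, $e_\gamma$ lies in the closure of the range of $\mathsf P$.
By \eqref{main}, $[F,e_\gamma]=\pi m_\gamma F(\bar\gamma)$, so \eqref{uniq} shows that
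the $e_\gamma$ span a dense subspace. This proves (2).

On that subspace, the form is a direct sum of one positive square for each point of
$\Gamma_0$ and one block of signature $(1,1)$ for each point of $\Gamma_+$.
A dense subspace has the same negative index as the whole space. This proves (3).
\hfill$\Box$

\subsection{Proof of Corollary \ref{C}}
By Theorem \ref{T1}(2), $B\K_0$ is the $L^2$-closure of $\K(S)+\K(B)$.
This is $\K(SB)$, since $SH^2\cap BH^2=SBH^2$.

Under the RH we have $\K(B)=\{0\}$, and the inequality is an equality.
Conversely, the inequality extends by density to $\|u\|^2-\|v\|^2\le\|u+v\|^2$, that is,
\[
\Re\langle u,v\rangle\ge-\|v\|^2\qquad(u\in\K(S),\ v\in\K(B)).
\]
Scaling $u$ gives $\K(S)\perp\K(B)$. Now $S$ has a zero $\lambda$, since the real
continuous function $q(iy)$ vanishes at $y=0$ and tends to $+\infty$.
If $B$ had a zero $w$, then $1/(z-\bar\lambda)\in\K(S)$ and $1/(z-\bar w)\in\K(B)$ would be
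orthogonal, which is false. Hence $\kappa=0$. \hfill$\Box$

\section{The spaces $V(t)$}\label{s5}

\subsection{A special function with positive real part}
On the real line, put $\theta=-\arg(1+q)=-\arctan(A'/A)$, and define
\[
g:=\mathsf G[\theta],\qquad R:=(1+q)g.
\]
Since $|\theta|<\pi/2$ almost everywhere, $\Re g>0$ in $\C_+$.

In a small upper half-disc about any real point we have $\Re(1+q)>0$.
There $\log R$ has a bounded imaginary part, which tends to $0$ on the diameter with at most
one exceptional point. By reflection, $R$ extends to a meromorphic function in $\C$ with
$R^\sharp=R$. It is positive on $\R$, and its poles lie in $\Gamma\setminus\R$.
Consequently $g=R/(1+q)$ is meromorphic in $\C$ and holomorphic on $\R$, and
\begin{equation}\label{g}
\Theta g^\sharp=g,\qquad |g|\le R\ \text{ and }\ |g|^2=R\,\Re g\ \text{ on }\R.
\end{equation}
The real zeros of $g$ are the points $\gamma\in\Gamma_0$, and
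$|g'(\gamma)|=R(\gamma)/m_\gamma\ne0$. Letting $z=\gamma+iy\to\gamma$ in the second
inequality of \eqref{H}, we obtain
\begin{equation}\label{julia}
\int_\R\frac{|g(x)|^2}{R(x)(x-\gamma)^2}\,dx\le\pi R(\gamma)\qquad(\gamma\in\Gamma_0).
\end{equation}

The next estimate holds however closely the zeros cluster.

\begin{lemma}\label{micro}
There is a constant $C$ such that $R(x)\ll\ell(x)^C|g(x+i)|$ for $x\in\R$.
In particular, $R(x)\ll(1+|x|)^3$.
\end{lemma}

\begin{proof}
The second claim follows from the first and \eqref{H}. By continuity we may assume
$x\notin\Gamma$. Put $L=\ell(x)$ and $\delta=\min(1,\dist(x,\Gamma))$.
On the upper half of the circle $|w-x|=\delta/2$, \eqref{q2} and \eqref{H} give
$1+q(w)\ll L/\delta$ and $g(w)\ll|g(x+i\delta)|\delta/\Im w$.
The function $\log|R|$ is subharmonic in the disc and symmetric in $\R$.
Averaging over the circle, we get
\begin{equation}\label{m1}
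R(x)\ll L\delta^{-1}|g(x+i\delta)|.
\end{equation}
We may now assume $\delta<1$. Put
\[
U(t)=t\,\frac{A'(x+t)}{A(x+t)},\qquad \mathcal E=\{t:\delta<|t|<1,\ U(t)<1/2\}.
\]
If $U(t)\ge1/2$, then $\theta(x+t)\operatorname{sgn}t\le-\pi/2+2|t|$. Hence \eqref{exp} gives
\begin{equation}\label{m2}
\log\frac{|g(x+i\delta)|}{|g(x+i)|}
=\frac1\pi\int_{\delta<|t|<1}\frac{\theta(x+t)}t\,dt+O(1)
\le\log\delta+\int_{\mathcal E}\frac{dt}{|t|}+O(1).
\end{equation}

Let $a$ run over the $O(L)$ numbers $\gamma-x$ with $|\gamma-x|\le3$, with multiplicity.
For $\delta\le r\le2$, put
\[
n(r)=\#\{a:|a|\le r\}\ge1,\qquad
\omega(r)=Lr+\sum_a\min\Bigl(\frac{|a|}r,\frac r{|a|}\Bigr).
\]
By \eqref{q2}, for $|t|\le\min(r,1)$,
\[
U(t)=n(r)+\sum_{|a|\le r}\frac a{t-a}+t\sum_{r<|a|\le2r}\frac1{t-a}+O(\omega(r)).
\]
If $\omega(r)/n(r)$ is below a suitable constant, then at each point of
$\mathcal E\cap[-r,r]$ one of the two middle terms exceeds $n(r)/8$ in modulus.
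We apply \eqref{weak} in this case and the trivial bound otherwise, and obtain
\[
|\mathcal E\cap[-r,r]|\ll\frac{r\,\omega(r)}{n(r)+\omega(r)}.
\]
The function $\tilde n(r)=Lr+\sum_ar/(r+|a|)$ satisfies $\tilde n\le n+\omega$ and
$r\tilde n'\ge\omega/4$. Also $\tilde n(\delta)\ge1/2$ and $\tilde n(2)\ll L$. Therefore
\[
\int_{\mathcal E}\frac{dt}{|t|}\le2\int_\delta^2|\mathcal E\cap[-r,r]|\,\frac{dr}{r^2}
\ll\int_\delta^2\frac{\tilde n'(r)}{\tilde n(r)}\,dr\ll\log L.
\]
Together with \eqref{m1} and \eqref{m2}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
By definition, $F\in\mathsf FV(t)$ if and only if both $F$ and $\Theta F^\sharp$ belong to
$e^{itz}H^2$.

(1) Fix $t\ge0$ and $h>0$ with $1/(4h)>t/\pi+1$. Apply Lemma \ref{sep} to consecutive
intervals $[T_k,T_{k+1}]$, where $T_{k+1}=T_k+T_k^{3/5}$. Choosing the appropriate number of
points in each, we obtain an $h$-separated set $\Lambda=-\Lambda\subset\Gamma_0$ with
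\[
\#(\Lambda\cap(0,s])=\frac t\pi s+s^{4/5}+O(s^{3/5})\qquad(s>0).
\]
Put $\Phi(z)=\prod_{0<\lambda\in\Lambda}(1-z^2/\lambda^2)$. For $0<b<2$ and $z\in\C_+$,
\[
\int_0^\infty\log|1-z^2/s^2|\,d(s^b)=\frac{\pi\,\Re(-iz)^b}{\sin(\pi b/2)}.
\]
After integration by parts, the error in the counting function contributes
$O(|z|^2\int_0^\infty s^{-2/5}|s^2-z^2|^{-1}ds)$ to $\log|\Phi(z)|$. Thus, for $y\ge1$,
\begin{equation}\label{Phi}
\log|\Phi(z)|=ty+\frac{\pi\,\Re(-iz)^{4/5}}{\sin(2\pi/5)}+O(|z|^{3/5}\log(2|z|)),
\end{equation}
and $\Re(-iz)^{4/5}\ge|z|^{4/5}\cos(2\pi/5)$. For $0\le y\le1$, the separation gives
\[
\Bigl|\frac{\Phi(z)}{\Phi(x+i)}\Bigr|^2
=\prod_{\lambda\in\Lambda}\frac{(x-\lambda)^2+y^2}{(x-\lambda)^2+1}
\gg\min(1,\dist(z,\Lambda))^2.
\]
Hence, for some $c>0$,
\begin{equation}\label{Phi2}
\frac{e^{-itz}}{\Phi(z)}\ll\frac{\exp(-c|z|^{4/5})}{\min(1,\dist(z,\Lambda))}\qquad(y\ge0).
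\end{equation}
In particular, this function belongs to the Hardy space $H^{1/2}$.

Put $F=g/\Phi$. Then $e^{-itz}F$ belongs to the Smirnov class.
By \eqref{g}, \eqref{julia}, \eqref{Phi2}, and Lemma \ref{micro}, we have $x^kF\in L^2(\R)$ for
every $k\ge0$. So $F\in e^{itz}H^2$, and $\psi=\mathsf F^{-1}F$ is smooth.
By \eqref{g}, $\Theta F^\sharp=F$, that is, $\mathsf K\psi=\psi$.
By \eqref{H} and \eqref{Phi}, $|F(iy)|=e^{-ty+o(y)}$, so $\min\operatorname{supp}\psi=t$.
The functions obtained for distinct parameters in $[t,t')$ belong to $V(t)$ and are linearly
independent modulo $V(t')$.

(2) We have $\mathsf FV(0)=B^{-1}(\K(S)\cap BH^2)$. This is a closed subspace of $\K(\Theta)$
on which $[F,F]=\|F\|^2$. The asserted equality follows from \eqref{main} and Plancherel's
identity.

The orthogonal complement is $B^{-1}(\mathcal N+\K(B))$, where $\mathcal N$ is the closure of
the orthogonal projection of $\K(B)$ to $\K(S)$. It remains to see that this projection is
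injective. Suppose that $v=Sf\in\K(B)$ with $f\in H^2$, and use (1) to choose
$0\ne F\in\mathsf FV(0)$. Both $Ff$ and $(Ff)^\sharp=(\Theta F^\sharp)(Bv^\sharp)$ belong to
$H^1$. Hence $Ff=0$ and $v=0$.

(3) Let $A_0(z)=\prod_{0<\gamma\in\Gamma_0}(1-z^2/\gamma^2)$. For $F\in\mathsf FV(t)$,
\eqref{g} gives
\begin{equation}\label{sym}
(F/g)^\sharp=\Theta F^\sharp/g.
\end{equation}
So $F/g$ is holomorphic off $\Gamma_0$, with at most simple poles there, and $A_0F/g$ is entire.
Give it the norm $\|F\|$. We check de Branges' three axioms \cite[Theorem 23]{dB}.
By \eqref{sym}, the operation $\sharp$ is an isometry of the space, and evaluation at nonreal
points is continuous. If $F(w)=0$ with $w\in\C_+$, put $b=(z-w)/(z-\bar w)$.
Then $F/b$ and $\Theta(F/b)^\sharp=b\,\Theta F^\sharp$ belong to $e^{itz}H^2$, and
$\|F/b\|=\|F\|$. A zero of $A_0F/g$ in the lower half-plane is handled by applying $\sharp$.
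\hfill$\Box$

\section{Interpolation at the critical zeros}\label{s6}

We shall show that $g/(z-\gamma)\in H^2$ for $\gamma\in\Gamma_0$. For this we estimate $g$
at height $T$ and descend to the real line through the heights $T^a$.
Put $b(a)=1$ for $0\le a\le1/3$, and
\[
b(a)=\max\{0,\min\{1,4\vartheta(a)/\pi-1\}\}\qquad(1/3<a\le1).
\]
This function is continuous and nonincreasing. Integrating its inverse, we find
\begin{equation}\label{beta}
\int_0^1b(a)\,da=\int_0^1\Bigl(\frac13+\frac{4/3}{e^{\pi(1+s)/2}-1}\Bigr)ds
=\frac13+\frac8{3\pi}\log(1+e^{-\pi/2})<0.494.
\end{equation}

\subsection{Estimates away from the real line}

\begin{lemma}\label{macro}
For $y\ge1$ we have $y^{-0.245}\ll|g(iy)|\ll y^{0.245}$. For fixed $0\le a<1$,
\[
|\arg g(x+iT^a)|\le\frac\pi4(1+b(a))+o(1)\qquad(|x|\le2T,\ T\to\infty).
\]
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{matrix}, put
$R_N=p_Np_N^\sharp/\prod_j((z-x_j)^2+y_j^2)$.
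The rational function $g_N=R_N/(1+q_N)$ has no pole in $\overline{\C_+}$, tends to $1$ at
infinity, and has nonnegative real part on $\R$. So $\Re g_N>0$ in $\C_+$, and
$g_N/|g_N(i)|=\mathsf G[-\arg(1+q_N)]$. By dominated convergence this tends to $g$.
For $y\ge1$, \eqref{det} gives, uniformly in $N$,
\begin{equation}\label{gN}
\log g_N(z)=-\log(1+q_N(z))-\sum_j\frac{2\Re\delta_j}{z-x_j}+O\Bigl(\frac{\Pi(z)}y\Bigr).
\end{equation}
Take real parts at $iy$ and at $i$, subtract, and let $N\to\infty$. By \eqref{Pi},
\[
\bigl|\log|(1+q(iy))g(iy)|\bigr|
\le4\int_0^\infty\Bigl(\frac t{1+t^2}-\frac t{y^2+t^2}\Bigr)d\nu(t)+O(1).
\]
The integrand is at most $\min(1,1/t,y^2/t^3)$, so Lemma \ref{nu} bounds the right side by
$0.24\log y+O(1)$. The first claim follows from \eqref{q1}.

The second claim is trivial for $a\le1/3$. For $a>1/3$ and $z=x+iT^a$, the imaginary part of
\eqref{gN} and \eqref{q1} give $|\arg g(z)|\le(1+o(1))\Pi(z)+o(1)$.
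Take $1/3<a'<a$, and cover $1\le|t|\le4T$ by consecutive intervals $\pm[s,s+s^{a'}]$.
On each of them the kernel defining $\Pi(z)$ is constant up to a factor $1+o(1)$.
A bounded set of $t$ contributes $O(T^{-a})$, and $|t|>4T$ contributes $O(T^{a-1})$.
So Lemma \ref{nu} gives $\Pi(z)\le\vartheta(a')+o(1)$.
Let $a'\to a$, and recall that $|\arg g|<\pi/2$.
\end{proof}

\begin{lemma}\label{meso}
Let $0<H\le H'$, $0<p\le2$, and $0<\varphi<\pi/(2p)$.
If $|\arg g(x+iH)|\le\varphi$ for $|x-x_0|\le2H'$, then
\[
\int_{|x-x_0|\le H'}|g(x+iH)|^2dx\ll_{p,\varphi}
\Bigl(\frac{H'}H\Bigr)^{2/p-1}\int_{|x-x_0|\le H'}|g(x+iH')|^2dx.
\]
\end{lemma}

\begin{proof}
We use only $\Re g>0$, so we may translate and dilate to make $x_0=0$ and $H'=1$.
Put $G(z)=g(z+iH)$ and $G_1=\mathsf G[\mathbf 1_{[-2,2]}\arg G]$.
For $|x|\le1$, $0<y\le1$, and $|t|>2$, the kernel in \eqref{exp} is $O(t^{-2})$.
Together with \eqref{H}, this gives
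\[
|g(x+iH)|\asymp|G(x+iH)|\asymp|g(i)|\,|G_1(x+iH)|\qquad(|x|\le1).
\]
Since $|\arg G_1^p|\le p\varphi<\pi/2$, we have $|G_1|^p\ll\Re G_1^p$.
The two inequalities \eqref{H}, applied to $G_1^p$ and to its translate by $iH$, give
\[
\sup_{|x|\le1}|G_1(x+iH)|^p\ll H^{-1},\qquad\int_{-1}^1|G_1(x+iH)|^p\,dx\ll1.
\]
Hence $\int_{-1}^1|G_1(x+iH)|^2dx\ll H^{1-2/p}$. Finally, $|g(i)|\asymp|g(x+i)|$ for $|x|\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Suppose that $F\in\mathsf FV(0)$ vanishes on $\Gamma_0$. Then $f=F/g$ is entire, and
\eqref{H} and \eqref{sym} give $f(z)\ll(1+|z|)^2|y|^{-3/2}$.
On $|z|=r$ we have $|z^2-r^2|=2r|y|$. The maximum principle for $(z^2-r^2)^2f(z)$ therefore
shows that $f$ has polynomial growth, so $f$ is a polynomial.
By Lemma \ref{macro}, $f(iy)\ll y^{-1/2+0.245}\to0$. Hence $F=0$.

For the second assertion, put $I(H)=\int_{-T}^T|g(x+iH)|^2dx$. By \eqref{beta}, we can fix
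$\epsilon>0$ and a partition $0=a_0<\dots<a_k=1$ such that
\[
\sum_{j<k}(a_{j+1}-a_j)(b(a_j)+\epsilon)<\frac12.
\]
Let $T$ be large. By Lemma \ref{macro}, Lemma \ref{meso} applies for $|x_0|\le T-H'$ with
\[
H=T^{a_j},\quad H'=T^{a_{j+1}},\quad\frac2p=1+b(a_j)+\epsilon,\quad
\varphi=\frac\pi4\Bigl(1+b(a_j)+\frac\epsilon2\Bigr).
\]
Covering $[-T,T]$ by subintervals of length $2H'$ with bounded overlap, we get
$I(H)\ll(H'/H)^{b(a_j)+\epsilon}I(H')$. We multiply these $k$ inequalities and use \eqref{H}
and Lemma \ref{macro}:
\[
I(1)\ll T^{1/2}I(T)\ll T^{3/2}|g(iT)|^2\ll T^{1.99}.
\]
By \eqref{g} and Lemma \ref{micro}, it follows that
$\int_{-T}^T|g(x)|^2dx\ll T^{1.99}(\log T)^{2C}$. Therefore, for $\gamma\in\Gamma_0$,
the function
\[
F_\gamma(z)=\frac{g(z)}{g'(\gamma)(z-\gamma)}
\]
is square integrable on $\R$. It belongs to the Smirnov class, and hence to $H^2$.
By \eqref{g}, $\Theta F_\gamma^\sharp$ is a constant multiple of $F_\gamma$.
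So $\psi_\gamma=\mathsf F^{-1}F_\gamma$ belongs to $V(0)$, and its transform has the required
values on $\Gamma_0$. \hfill$\Box$

\end{document}
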